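\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\N}{\mathbb N}

\title{A short proof that triangulations of uniform subquadratic growth are quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Georgakopoulos showed that a planar triangulation which is not quasi-isometric to a tree has, for each $r$, a ball of radius $r$ with more than $r^2$ vertices. We give a one-page proof that needs neither Manning's bottleneck criterion nor any other characterisation of quasi-trees. Contracting the components of the spheres around a vertex produces a tree, by a parity count, and a component of diameter at least $4r$ forces a ball of radius $r$ with at least $(r+1)^2$ vertices.
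\end{abstract}

\noindent{\bf Keywords:} planar triangulation, volume growth, quasi-tree, additive distortion.

\smallskip
\noindent{\bf MSC 2020 Classification:} 05C10, 05C12, 51F30.

\section{Introduction}

The volume growth of a triangulation of the plane need not be quadratic. Given any $\alpha>1$, Benjamini \& Schramm \cite{BS} thickened a tree into a triangulation whose balls $B_v(r)$ have $\Theta(r^\alpha)$ vertices, uniformly in the centre $v$. Benjamini \& Georgakopoulos proved that for $\alpha<2$ only tree-like examples exist. As in their paper, a connected plane graph is called a \emph{planar triangulation} if each of its edges lies in two facial triangles. It may have any number of ends.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{main}
If a planar triangulation is not quasi-isometric to a tree, then for each $r\in\N$ it has a vertex $v$ with $|B_v(r)|>r^2$.
\end{theorem}

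The purpose of this note is to give a simpler proof. It yields the following explicit statement, of which Theorem~\ref{main} is an immediate consequence.

\begin{theorem}\label{explicit}
Let $G$ be a planar triangulation. Suppose that, for some $r\in\N$, every ball of radius $r$ in $G$ has fewer than $(r+1)^2$ vertices. Then there are a tree $T$ and a surjection $\pi\colon V(G)\to V(T)$ such that
\[
d_T(\pi(x),\pi(y))\le d(x,y)<d_T(\pi(x),\pi(y))+4r\qquad\text{for all }x,y\in V(G).
\]
\end{theorem}

The proof in \cite{BG}, the only earlier one we know of, has three parts. Manning's bottleneck criterion \cite{Man} supplies a geodesic whose ends can be joined far from its midpoint. A lemma on boundaries of finite subgraphs, proved by decomposing an element of the cycle space, then supplies a long path in each small sphere around that midpoint. Finally the vertices of these paths are counted. The tree is constructed within Manning's theorem, which is quoted. That theorem has since been reproved by Kerr \cite{Ker}, Georgakopoulos \& Papasoglu \cite{GP}, and Berger \& Seymour \cite{BeSe}; inserting their versions into \cite{BG} also gives a bounded additive error.

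Here the first two parts are replaced by a single observation, Lemma~\ref{tree}: if the vertices of a planar triangulation are 2-coloured with finite monochromatic components, then contracting these components leaves a tree. We colour by the parity of the distance from a root. The components then serve both alternatives of the theorem. If their diameters are bounded, the contraction is the quasi-isometry. If not, they contain the disjoint paths to be counted.

The ingredients have a history. Collapsing the components of spheres is a device of Gromov \& Lawson \cite[Corollary 10.11]{GL}. Its graph-theoretic relative is the layering partition of Brandst\"adt, Chepoi \& Dragan \cite{BCD,CD}, and the last paragraph of our proof is the usual distance estimate for such partitions \cite[Proposition 1]{CDNRV}, used also in \cite{GP}. Lemma~\ref{tree} is a version of the adjacency tree of a black-and-white picture \cite{Ros}, and its parity argument is of the kind known from the game of Hex \cite{Gal} and from Tim\'ar's work on cutsets \cite{Tim}. Counting along disjoint paths that start on a geodesic is as in \cite{BG}, though our spheres are centred at the root rather than at the centre of the large ball. Our contribution is to combine these so that no criterion for quasi-trees is needed.

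\medskip
The same lemma gives short proofs of the results of \cite{BG} on large-scale-simply-connected graphs and on triangulations of asymptotic dimension 1; see Sections~\ref{sec sc} and~\ref{sec asdim}. We do not treat their extension to Riemannian surfaces.

\section{Preliminaries}

\subsection{Basic definitions}

Our terminology is that of \cite{Die}. We write $d$ for the distance in a connected graph $G$, and $d_T$ for the distance in a graph $T$. The \emph{ball} $B_v(r)$ consists of the vertices at distance at most $r$ from $v$, and a \emph{sphere} around $v$ consists of the vertices at one given distance from $v$. A \emph{geodesic} is a shortest path. Diameters of subsets of $V(G)$ are measured with $d$.

A map $\pi\colon V(G)\to V(T)$ is a \emph{quasi-isometry} if it changes distances by at most a bounded factor and a bounded additive term, and all vertices of $T$ lie within bounded distance of its image. A \emph{quasi-tree} is a graph admitting such a map to a tree.

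\subsection{Faces and cycles}

Planarity will be used only through the following fact.
\begin{equation}\label{sides}
\parbox{0.86\textwidth}{Each edge $e$ of a planar triangulation borders exactly two triangular faces. They lie on opposite sides of a cycle $C$ if and only if $e\in E(C)$.}
\end{equation}
This is the familiar statement that, in a finite plane graph, an edge of a cycle borders exactly two faces, one on each side of the cycle \cite[Section 4.2]{Die}. It carries over to infinite graphs, since a face bounded by a triangle is still a face in every finite subgraph containing that triangle. If $e\notin E(C)$, then the two faces and the interior of $e$ form a connected set that avoids $C$.

\section{Proofs for Triangulations and Graphs}

Suppose that each vertex of a connected graph $G$ is coloured black or white. A \emph{piece} is a component of the subgraph induced by one of the colours. The \emph{graph of pieces} $T$ is the simple graph whose vertices are the pieces, two distinct pieces being adjacent if an edge of $G$ joins them. Write $\pi(x)$ for the piece containing $x$. Then $T$ is connected, and $\pi$ is a surjection that does not increase distances.

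\begin{lemma}\label{tree}
If $G$ is a planar triangulation and all pieces are finite, then $T$ is a tree.
\end{lemma}

\begin{proof}
Suppose that an edge $AB$ lies on a cycle of $T$. Let $F$ be the finite set of edges of $G$ between $A$ and $B$. Represent each edge of the cycle by an edge of $G$, and join consecutive representatives by paths inside the pieces. This gives a cycle $C$ of $G$ with exactly one edge in $F$.

A triangle with an edge $ab\in F$ has exactly two edges in $F$. Indeed, its third vertex is adjacent to both $a$ and $b$ and has the colour of one of them, so it lies in $A$ or in $B$.

Now count the pairs $(e,f)$, where $f$ is a triangular face inside $C$ and $e\in F$ borders $f$. Each face occurs in 0 or 2 pairs, so the total is even. But by \eqref{sides}, the edge of $F$ on $C$ occurs in one pair and every other edge of $F$ in 0 or 2, so the total is odd.
\end{proof}

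\begin{proof}[Proof of Theorem~\ref{explicit}]
The hypothesis forces $r\ge1$, so all degrees are finite. Fix a vertex $o$, and colour each vertex by the parity of its distance from $o$. Adjacent vertices of the same colour are equally far from $o$. Hence each piece lies in a sphere around $o$ and is finite, and $T$ is a tree by Lemma~\ref{tree}. The vertices of a geodesic to $o$ lie in distinct spheres, so
\begin{equation}\label{geo}
\parbox{0.86\textwidth}{$\pi$ maps every $x$--$o$ geodesic bijectively onto the unique $\pi(x)$--$\pi(o)$ path of $T$.}
\end{equation}

We claim that every piece has diameter less than $4r$. Suppose that $\pi(x)=\pi(y)$ and $d(x,y)\ge4r$. Let $x_0x_1\dots x_n$ and $y_0y_1\dots y_n$ be geodesics from $x$ and from $y$ to $o$; note that $n\ge d(x,y)/2\ge 2r$. By \eqref{geo}, the vertices $x_i$ and $y_i$ lie in a common piece, a different one for each $i$. Join them by a path $P_i$ in that piece (Figure~\ref{comb}). For $0\le i\le 2r$, the length of $P_i$ is at least
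\[
d(x_i,y_i)\ \ge\ 4r-2i\ \ge\ r-|r-i|.
\]
As $d(x_r,x_i)=|r-i|$, the first $r-|r-i|+1$ vertices of $P_i$ belong to $B_{x_r}(r)$. The $P_i$ are disjoint, so
\[
|B_{x_r}(r)|\ \ge\ 1+2+\dots+r+(r+1)+r+\dots+2+1\ =\ (r+1)^2.
\]
This contradiction proves the claim.

Finally, let $x,y$ be any two vertices. The paths of $T$ from $\pi(x)$ and $\pi(y)$ to $\pi(o)$ merge after $a$ and $b$ steps respectively, where $a+b=d_T(\pi(x),\pi(y))$. By \eqref{geo}, taking $a$ steps from $x$ and $b$ steps from $y$ along geodesics to $o$ leads into one and the same piece. Thus $d(x,y)<a+b+4r$. The other inequality holds because $\pi$ does not increase distances.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7mm,y=-4.5mm]
\foreach \i/\m in {0/0,1/1,2/2,3/3,4/2,5/1,6/0}{
  \draw[dotted] (0,\i)--(8,\i);
  \draw[thick] (0,\i)--(\m,\i);
  \foreach \j in {0,...,\m}{\fill (\j,\i) circle (2pt);}
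}
\draw (0,0)--(0,6)--(4,8)--(8,6)--(8,0);
\node[left] at (0,0) {$x=x_0$};
\node[left] at (0,3) {$x_r$};
\node[left] at (0,6) {$x_{2r}$};
\node[right] at (8,0) {$y_0=y$};
\node[right] at (8,3) {$y_r$};
\node[right] at (8,6) {$y_{2r}$};
\node[below] at (4,8) {$o$};
\end{tikzpicture}
\caption{The count for $r=3$. The rows are the paths $P_i$, and the 16 marked vertices lie in $B_{x_r}(r)$.}
\label{comb}
\end{figure}

This completes the proof of Theorem~\ref{main}.

\medskip
\noindent{\bf Remark:} When $G$ has several ends, there may be infinitely many faces on both sides of the cycle $C$ in Lemma~\ref{tree}. This does no harm, because only the faces bordered by the finite set $F$ are counted. Some finiteness is needed: if a triangulated two-way infinite cylinder is coloured in four alternating lengthwise stripes, then $T$ is a 4-cycle.

\subsection{Large-scale-simply-connected graphs}\label{sec sc}

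Call a connected graph \emph{$k$-SC} if the edge set of each of its cycles is a finite sum, modulo 2, of cycles of length at most $k$. To handle such graphs we pass to the $k$th power, as suggested for another purpose in \cite[Section 3.1]{BG}.

\begin{corollary}[{\cite[Theorem 1.3]{BG}}]
If a $k$-SC graph $G$ is not a quasi-tree, then for each $r\in\N$ it has a vertex $v$ with $|B_v(r)|>r^2/k^2$.
\end{corollary}

\begin{proof}
Lemma~\ref{tree} holds for 3-SC graphs: every triangle has an even number of edges in $F$, so the cycle $C$, being a sum of triangles, cannot have exactly one. The proof of Theorem~\ref{explicit} used planarity only through that lemma, so the theorem holds for 3-SC graphs too.

Form $H$ from $G$ by joining all pairs of distinct vertices at distance at most $k$. Any cycle inside a clique is a sum of triangles. Each edge of $H$ lies in a clique of $H$ together with a geodesic of $G$ between its ends. So by adding triangles we can turn any cycle of $H$ into the modulo 2 edge set of a closed walk in $G$. This is a sum of cycles of $G$ of length at most $k$, each of which lies in a clique of $H$. Hence $H$ is 3-SC.

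Distances in $H$ are given by $\lceil d/k\rceil$, so $H$ is not a quasi-tree. It therefore has a ball of radius $s=\lfloor r/k\rfloor$ with at least $(s+1)^2>r^2/k^2$ vertices, and this ball lies in a ball of radius $r$ of $G$.
\end{proof}

The argument in \cite{BG} gives a better constant here, of order $1/k$.

\subsection{Triangulations of asymptotic dimension 1}\label{sec asdim}

By definition, a graph of asymptotic dimension at most 1 is covered, for each $s$, by two families of sets of bounded diameter, with distinct sets of the same family at distance at least $s$. Taking $s=2$ gives a 2-colouring whose pieces have bounded diameter. The next statement is the planar counterpart of a theorem of Fujiwara \& Whyte \cite{FW}.

\begin{corollary}[{see \cite[Theorem 1.4]{BG}}]
Every locally finite planar triangulation of asymptotic dimension at most 1 is a quasi-tree.
\end{corollary}

\begin{proof}
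Take a 2-colouring whose pieces have diameter at most $D$. They are finite, so $T$ is a tree by Lemma~\ref{tree}. If $d_T(\pi(x),\pi(y))=m$, then $m\le d(x,y)\le m+(m+1)D$, and so $\pi$ is a quasi-isometry.
\end{proof}

\section{Questions}

Our count uses only one side of a geodesic, and we have not tried to optimise it. The balls of the triangular lattice have $3r^2+3r+1$ vertices, so the answer to the following lies between 1 and 3.

\begin{problem}
What is the largest $c$ such that every planar triangulation that is not a quasi-tree satisfies $\sup_v|B_v(r)|\ge(c-o(1))\,r^2$ as $r\to\infty$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BG}
I.~Benjamini and A.~Georgakopoulos.
Triangulations of uniform subquadratic growth are quasi-trees.
{\em Annales Henri Lebesgue}, 5:905--919, 2022. arXiv:2106.06443.

\bibitem{BS}
I.~Benjamini and O.~Schramm.
Recurrence of distributional limits of finite planar graphs.
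{\em Electronic Journal of Probability}, 6, 2001.

\bibitem{BeSe}
E.~Berger and P.~Seymour.
Bounded diameter tree-decompositions.
arXiv:2306.13282.

\bibitem{BCD}
A.~Brandst\"adt, V.~Chepoi, and F.~Dragan.
Distance approximating trees for chordal and dually chordal graphs.
{\em Journal of Algorithms}, 30:166--184, 1999.

\bibitem{CD}
V.~Chepoi and F.~Dragan.
A note on distance approximating trees in graphs.
{\em European Journal of Combinatorics}, 21:761--766, 2000.

\bibitem{CDNRV}
V.~Chepoi, F.~Dragan, I.~Newman, Y.~Rabinovich, and Y.~Vax\`es.
Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs.
arXiv:1007.0489.

\bibitem{Die}
R.~Diestel.
{\em Graph Theory}, 3rd edition.
Springer, 2005.

\bibitem{FW}
K.~Fujiwara and K.~Whyte.
A note on spaces of asymptotic dimension one.
{\em Algebraic \& Geometric Topology}, 7:1063--1070, 2007.

\bibitem{Gal}
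D.~Gale.
The game of Hex and the Brouwer fixed-point theorem.
{\em American Mathematical Monthly}, 86:818--827, 1979.

\bibitem{GP}
A.~Georgakopoulos and P.~Papasoglu.
Graph minors and metric spaces.
arXiv:2305.07456.

\bibitem{GL}
M.~Gromov and H.~B. Lawson.
Positive scalar curvature and the Dirac operator on complete Riemannian manifolds.
{\em Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.}, 58:83--196, 1983.

\bibitem{Ker}
A.~Kerr.
Tree approximation in quasi-trees.
arXiv:2012.10741.

\bibitem{Man}
J.~F. Manning.
Geometry of pseudocharacters.
{\em Geometry \& Topology}, 9:1147--1185, 2005.

\bibitem{Ros}
A.~Rosenfeld.
Adjacency in digital pictures.
{\em Information and Control}, 26:24--33, 1974.

\bibitem{Tim}
\'A.~Tim\'ar.
Cutsets in infinite graphs.
{\em Combinatorics, Probability and Computing}, 16:159--166, 2007.

\end{thebibliography}
\end{document}
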